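\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{A short proof of expansion in supercritical random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q^d_p$ be obtained from the $d$-dimensional hypercube by keeping each edge independently with probability $p=\frac{1+\epsilon}{d}$, where $\epsilon>0$ is fixed. Erde, Kang and Krivelevich proved that, with high probability, every cut of the largest component of $Q^d_p$ into two parts of linear size has $\Omega\left(\frac{2^d}{d^3(\log d)^2}\right)$ edges, and deduced the existence of long cycles and large complete minors. We give a short proof of their theorem, with the bound $\Omega\left(\frac{2^d}{d^2\log d}\right)$. It combines double counting with the fluctuation argument of Aizenman, Kesten and Newman. It uses no sprinkling and assumes nothing about the giant component, whose existence follows as a by-product. A separate short argument, which uses the known component sizes, recovers the optimal bound $\Omega\left(\frac{2^d}{d}\right)$ of Anastos, Diskin, Lichev and Zhukovskii.
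\end{abstract}

\maketitle

\section{Introduction}
The binomial random graph acquires a component of linear order when its average degree passes one, and the same happens in random subgraphs of many other regular graphs. A central example is the \emph{hypercube} $Q^d$, whose $n:=2^d$ vertices are the elements of $V:=\{0,1\}^d$ and whose edges are the pairs at Hamming distance one. Let $Q^d_p$ be the random subgraph which keeps each edge independently with probability $p$, and let $L_1$ be its largest component. Answering a question of Erd\H{o}s and Spencer \cite{ES79}, Ajtai, Koml\'os and Szemer\'edi proved the following.\footnote{An event holds \emph{whp} if its probability tends to one as $d\to\infty$. We always assume that $d$ is large in terms of all constants, and $\log$ is the natural logarithm.}

\begin{theorem}[\cite{AKS82}]\label{t:AKS}
Fix $\epsilon>0$ and let $p=\frac{1+\epsilon}{d}$. Then whp $|V(L_1)|=\Omega(n)$.
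\end{theorem}

Erde, Kang and Krivelevich \cite{EKK21} studied the structure of this giant component. They proved the next two theorems, with $(\log d)^3$ in place of $\log d$.

\begin{theorem}\label{t:cycle}
Fix $\epsilon>0$ and let $p=\frac{1+\epsilon}{d}$. Then whp the longest cycle in $Q^d_p$ has length $\Omega\left(\frac{n}{d^3\log d}\right)$.
\end{theorem}

\begin{theorem}\label{t:minor}
Fix $\epsilon>0$ and let $p=\frac{1+\epsilon}{d}$. Then whp the largest complete minor of $Q^d_p$ has order $\Omega\left(\frac{\sqrt n}{d^3\log d}\right)$.
\end{theorem}

Both are consequences of their main result, on the edge-expansion of $L_1$. For $S\subseteq V$, let $\partial_{e,p}(S)$ be the set of edges of $Q^d_p$ with exactly one endpoint in $S$, and let $\partial_{v,p}(S)$ be the set of their endpoints outside $S$. The purpose of this paper is to give a short proof of the following form of that result. In \cite[Theorem 1.4]{EKK21} the denominator is $d^3(\log d)^2$.

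\begin{theorem}\label{t:main}
Fix $\epsilon,\alpha>0$ and let $p=\frac{1+\epsilon}{d}$. There is a constant $\beta>0$ such that whp
\[
|\partial_{e,p}(S)|\geq\frac{\beta n}{d^2\log d}\qquad\text{for all } S\subseteq V(L_1)\text{ with }\alpha n\leq|S|\leq\frac{|V(L_1)|}{2}.
\]
\end{theorem}

As all degrees are at most $d$, a bound on the vertex boundary follows at once.

\begin{corollary}\label{c:vertex}
In the setting of Theorem \ref{t:main}, whp all these sets $S$ satisfy $|\partial_{v,p}(S)|\geq\frac{\beta n}{d^3\log d}$.
\end{corollary}

Stronger bounds are now known. After further work of Erde, Kang and Krivelevich \cite{EKK23}, Diskin, Erde, Kang and Krivelevich \cite{DEKK24} obtained boundaries of size $\Omega\left(\frac{n}{d\log d}\right)$, and Diskin, Kang, Krivelevich and Markbreit \cite{DKKM26} extended this to a wide class of regular graphs. Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ25} reached the optimal order $\frac nd$ for the edge boundary, and Anastos \cite{A26} found cycles of linear length. Our contribution is therefore the proof.

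The earlier proofs of expansion known to us all use sprinkling. They start from the theorem giving the asymptotic order of the giant component (see \cite{K23} for a short proof), applied at a slightly smaller probability. They then join the two sides of each cut by many disjoint short paths of new edges, and finally pass from the early giant component to the final one. Our proof of Theorem \ref{t:main} has none of these steps. It works at the single probability $p$, and it quotes only Harper's edge-isoperimetric inequality, the Chernoff bound and basic facts about branching processes.

In place of sprinkling we use the idea with which Aizenman, Kesten and Newman \cite{AKN87} proved that the infinite cluster in $\mathbb Z^d$ is unique; see also Gandolfi, Grimmett and Russo \cite{GGR88} and Hutchcroft \cite{H20}. If many closed edges run between large clusters, then the exploration of these clusters sees an atypical proportion of open edges. To apply this to cuts, we enumerate poorly expanding sets by their boundaries, as was done in \cite{DEKK24}. What makes the idea applicable is Lemma \ref{l:host}, which says that the two sides of a balanced cut are joined by $\Omega(n)$ \emph{single edges} of $Q^d$. Closed edges between large clusters also play a central role in the work of van der Hofstad and Nachmias \cite{HN17} near the critical point, where they are used for sprinkling.

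If we allow ourselves the known component sizes and a second round of randomness, then Lemma \ref{l:host} also gives a short proof of the optimal bound for sets of linear size. Nothing else in the paper depends on this.

\begin{theorem}[{\cite[Theorem 3]{ADLZ25}}]\label{t:sharp}
Theorem \ref{t:main} holds with $\frac{\beta n}{d}$ in place of $\frac{\beta n}{d^2\log d}$.
\end{theorem}

Section \ref{s:prelim} contains the standard tools. In Section \ref{s:expansion} we prove Theorem \ref{t:main} and deduce Theorems \ref{t:AKS}--\ref{t:minor}. We prove Theorem \ref{t:sharp} in Section \ref{s:sharp} and close with two questions in Section \ref{s:discussion}.

\section{Preliminaries}\label{s:prelim}
An edge of $Q^d$ is \emph{open} if it lies in $Q^d_p$. For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges of $Q^d$ between $A$ and $B$, and let $e_p(A,B)$ be the number of these which are open. We add vertices modulo $2$ and write $u_1,\ldots,u_d$ for the unit vectors. The edge joining $x$ to $x+u_i$ has \emph{direction} $i$.

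\begin{theorem}[Harper \cite{H64}]\label{t:Harper}
Every non-empty $U\subseteq V$ satisfies $e(U,V\setminus U)\geq|U|(d-\log_2|U|)$. In particular, $e(U,V\setminus U)\geq\min\{|U|,n-|U|\}$.
\end{theorem}

We use the Chernoff bound in the following form, see \cite[Theorem 2.1]{JLR00}.

\begin{lemma}\label{l:Chernoff}
Let $X$ be a binomial random variable with mean $\mu$. Then
\begin{enumerate}[(i)]
\item $\mathbb P\left(X\leq\frac\mu2\right)\leq\exp\left(-\frac\mu8\right)$;
\item $\mathbb P(|X-\mu|\geq t)\leq2\exp\left(-\frac{t^2}{3M}\right)$ whenever $t>0$ and $M\geq\max\{\mu,t\}$.
\end{enumerate}
\end{lemma}

Suppose that an algorithm queries edges one at a time to learn whether they are open. It may choose each edge according to the earlier answers, but queries no edge twice. Then we may regard its answers as an initial segment of an infinite sequence of independent $\mathrm{Bernoulli}(p)$ variables, which we call its \emph{answer sequence}. Our first use of this is the usual comparison with a branching process.

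\begin{lemma}\label{l:branching}
Fix $\epsilon>0$ and let $p=\frac{1+\epsilon}{d}$. There are constants $\delta,\rho\in(0,1)$ such that, for $k=\lfloor\delta d\rfloor$, any given vertex of $Q^{d-k}_p$ lies in a component of order at least $d^3$ with probability at least $\rho$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\lambda:=(1-2\delta)(1+\epsilon)>1$, let $\rho\in(0,1)$ solve $1-\rho=\exp(-\lambda\rho)$, and let $D=d-2k$. Grow the component of the given vertex by querying edges from reached to unreached vertices. Cut the answer sequence into blocks of length $D$ and let $\xi_j$ be the sum of the $j$th block.

Suppose that the component has order $s<d^3$. Then exactly $s-1$ queried edges are open. Every edge leaving the component is queried, and by Theorem \ref{t:Harper} there are at least $s(d-k-3\log_2d)\geq sD$ of these. Hence $\xi_1+\dots+\xi_s<s$. The probability that this inequality holds for some $s\geq1$ is the extinction probability of the $\mathrm{Bin}(D,p)$ branching process. This is at most $1-\rho$, since the value of the offspring generating function at $1-\rho$ is $(1-p\rho)^D\leq\exp(-\lambda\rho)=1-\rho$.
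\end{proof}

The last two results are needed only to pass from expansion to cycles and minors, as in \cite{EKK21}.

\begin{theorem}[{\cite[Theorem 1]{K19}}]\label{t:cycletool}
Let $k\geq1$ and $t\geq2$ be integers. If a graph has more than $k$ vertices, and every vertex set $S$ with $\frac k2\leq|S|\leq k$ has at least $t$ neighbours outside $S$, then the graph has a cycle of length greater than $t$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{KR10}}]\label{t:minortool}
From any $\ell$-vertex graph with no $K_t$-minor one can delete $O\big(t\sqrt\ell\big)$ vertices so that all remaining components have order at most $\frac{2\ell}3$.
\end{theorem}

\section{Edge-expansion in the largest component}\label{s:expansion}
Throughout this section $\epsilon>0$ is fixed, $p=\frac{1+\epsilon}{d}$, and constants may depend on $\epsilon$. Let
\[
W=\left\{x\in V\colon\text{the component of $x$ in $Q^d_p$ has order at least }d^3\right\}.
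\]

The proof has two independent halves. In the first we show that every balanced partition of $W$ is crossed by $\Omega(n)$ edges of $Q^d$. The reason is that almost every short walk in $Q^d$ can be pushed into $W$ in many directions, so that $W$ inherits Harper's inequality. In the second we show that, for every subset of $W$ with a small boundary in $Q^d_p$, the proportion of open edges among the edges meeting it is very close to $p$. Inclusion--exclusion then shows that many of the crossing edges are open.

Given $\gamma>0$, call a walk $P$ of length three in $Q^d$ \emph{bad} if $V(P)+u_i\subseteq W$ for fewer than $\gamma d$ directions $i$. Walks may repeat vertices. A vertex is \emph{bad} if it lies on a bad walk, and \emph{good} otherwise. Note that a good vertex has at least $\gamma d$ neighbours in $W$; here and below, neighbours are taken in $Q^d$. The next proof gains independence from disjoint subcubes, a device which goes back to \cite{AKS82}.

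\begin{lemma}\label{l:good}
There is a constant $\gamma>0$ such that whp at most $\frac{n}{d^2}$ vertices are bad.
\end{lemma}

\begin{proof}
Take $\delta,\rho,k$ from Lemma \ref{l:branching} and let $\gamma=\frac{\delta\rho^4}{3}$. Fix a walk $P$ of length three, and a set $I$ of $k$ directions which includes those used by $P$. Fixing the coordinates in $I$ splits $Q^d$ into disjoint subcubes of dimension $d-k$. Call a vertex \emph{lucky} if open paths inside its own subcube join it to at least $d^3$ vertices, itself included. Each vertex is lucky with probability at least $\rho$, and lucky vertices lie in $W$.

Consider the translates $V(P)+u_i$ for those $i\in I$ not used by $P$. They are pairwise disjoint. Their vertices all agree outside $I$, so they lie in distinct subcubes and are lucky independently. Hence the number of translates contained in $W$ stochastically dominates $\mathrm{Bin}(k-3,\rho^4)$, and by Lemma \ref{l:Chernoff}(i) the walk $P$ is bad with probability $\exp(-\Omega(d))$. The expected number of bad vertices is thus at most $4nd^3\exp(-\Omega(d))$, and Markov's inequality completes the proof.
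\end{proof}

\begin{lemma}\label{l:host}
For every $\alpha>0$ there is a constant $c>0$ such that whp $e(A,B)\geq cn$ for every partition $W=A\cup B$ with $|A|,|B|\geq\alpha n$.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma \ref{l:good} and let $c=\frac{\alpha\gamma^3}{60}$. Let $U\subseteq V$ be the set of vertices with at least as many neighbours in $A$ as in $B$. Good vertices in $U$ have at least $\frac{\gamma d}2$ neighbours in $A$, and good vertices outside $U$ have at least $\frac{\gamma d}2$ neighbours in $B$. If $|U|<\frac{\alpha n}2$, then $A\setminus U$ contains at least $\frac{\alpha n}3$ good vertices, and so $e(A,B)\geq\frac{\alpha\gamma dn}{6}\geq cn$. If $|V\setminus U|<\frac{\alpha n}2$, we argue in the same way with $B\cap U$.

Otherwise, by Theorem \ref{t:Harper}, there are at least $\frac{\alpha n}2-\frac nd\geq\frac{\alpha n}3$ edges $xy$ with $x\in U$, $y\notin U$ and both endpoints good. Choose such an edge, a neighbour $a\in A$ of $x$, a neighbour $b\in B$ of $y$, and a direction $i$ with $\{a,x,y,b\}+u_i\subseteq W$. This gives at least $\frac{\alpha n}3\left(\frac{\gamma d}2\right)^2\gamma d=5cnd^3$ distinct walks
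\[
a,\quad a+u_i,\quad x+u_i,\quad y+u_i,\quad b+u_i,\quad b.
\]
Each runs from $A$ to $B$ inside $W$, so one of its five steps goes from $A$ to $B$. The directions of the steps have the form $(i,j_1,j_2,j_3,i)$, so the walk is determined by that step, its position, and three further directions. Hence each edge between $A$ and $B$ accounts for at most $5d^3$ walks, and $e(A,B)\geq cn$.
\end{proof}

We turn to the second half. For $A\subseteq V$, let $E_A$ be the set of edges of $Q^d$ with at least one endpoint in $A$, and let
\[
h(A)=\sum_{f\in E_A}\left(\mathbf 1_{\{f\text{ is open}\}}-p\right).
\]

\begin{lemma}\label{l:fluctuation}
For every $\eta>0$ there is a constant $\beta>0$ such that whp $|h(A)|\leq\frac{\eta n}{d}$ for every $A\subseteq W$ with $|\partial_{e,p}(A)|\leq m:=\frac{\beta n}{d^2\log d}$.
\end{lemma}

\begin{proof}
Let $\beta=\frac{\eta^2}{24(1+\epsilon)}$. For $R\subseteq V$ and $F\subseteq E(Q^d)$, let $A(R,F)$ be the set of vertices reachable from $R$ in $Q^d_p-F$.

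Every set $A$ as in the statement equals $A(R,F)$ for some pair with $|R|+|F|\leq3m$. Indeed, take $F=\partial_{e,p}(A)$. The graph $Q^d_p[W]$ has at most $\frac n{d^3}\leq m$ components, so $Q^d_p[W]-F$ has at most $2m$. The set $A$ is a union of some of these, and we let $R$ consist of one vertex from each component in that union. As $Q^d$ has at most $nd$ vertices and edges in total, the number of pairs with $|R|+|F|\leq3m$ is at most
\[
\left(\frac{\mathrm end}{3m}\right)^{3m}\leq d^{12m}=\exp\left(\frac{12\beta n}{d^2}\right).
\]

Now fix a pair $(R,F)$, before any edge is exposed, and explore $A(R,F)$ as follows. Initially the vertices of $R$ are reached. While some unqueried edge has a reached endpoint, query it; if it is open and not in $F$, declare both its endpoints reached. The edges queried are exactly those of $E_{A(R,F)}$. Hence $h(A(R,F))=X_j-jp$ for some $j\leq\frac{nd}2$, where $X_j\sim\mathrm{Bin}(j,p)$ is the sum of the first $j$ terms of the answer sequence. By Lemma \ref{l:Chernoff}(ii) with $M=\frac{(1+\epsilon)n}2$, and a union bound over $j$,
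\[
\mathbb P\left(|h(A(R,F))|>\frac{\eta n}d\right)\leq nd\exp\left(-\frac{2\eta^2n}{3(1+\epsilon)d^2}\right)=nd\exp\left(-\frac{16\beta n}{d^2}\right).
\]
A union bound over the pairs $(R,F)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $c$ from Lemma \ref{l:host}, take $\beta$ and $m$ from Lemma \ref{l:fluctuation} with $\eta=\frac c4$, and assume the conclusions of both lemmas. We claim that
\begin{equation}\label{e:cuts}
e_p(A,B)>m\qquad\text{for every partition }W=A\cup B\text{ with }|A|,|B|\geq\alpha n.
\end{equation}
Suppose that some partition violates this. No open edge leaves $W$, so Lemma \ref{l:fluctuation} applies to each of $A$, $B$ and $W$. Moreover $E_A\cup E_B=E_W$, and $E_A\cap E_B$ is the set of edges between $A$ and $B$. Therefore
\[
\frac{cn}d-m\;\leq\;p\,e(A,B)-e_p(A,B)\;=\;h(W)-h(A)-h(B)\;\leq\;\frac{3cn}{4d}.
\]
This is impossible because $m=o\left(\frac nd\right)$, and so \eqref{e:cuts} holds.

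If $S$ is as in the theorem, then $|V(L_1)\setminus S|\geq|S|\geq\alpha n$, and in particular $V(L_1)\subseteq W$. Taking $A=S$ and $B=W\setminus S$ in \eqref{e:cuts} gives $|\partial_{e,p}(S)|>m$.
\end{proof}

We have not used the existence of a giant component, and we can now read it off.

\begin{proof}[Proof of Theorem \ref{t:AKS}]
By Lemma \ref{l:good}, whp at least $\frac n2$ vertices have at least $\gamma d$ neighbours in $W$, and so $|W|\geq\frac{\gamma n}2$. Let $\alpha=\frac\gamma6$. If every component had order less than $\alpha n$, then some union $A\subseteq W$ of components would satisfy $\alpha n\leq|A|\leq2\alpha n$. The partition $W=A\cup(W\setminus A)$ would then violate \eqref{e:cuts}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:cycle} and \ref{t:minor}]
Let $\ell=|V(L_1)|$. By Theorem \ref{t:AKS} and Corollary \ref{c:vertex}, there is a constant $\beta>0$ such that whp $\ell=\Omega(n)$ and every $S\subseteq V(L_1)$ with $\frac\ell5\leq|S|\leq\frac\ell2$ satisfies $|\partial_{v,p}(S)|\geq r:=\left\lceil\frac{\beta n}{d^3\log d}\right\rceil$. Theorem \ref{t:cycletool} with $k=\lfloor\ell/2\rfloor$ gives a cycle of length greater than $r$.

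Suppose that $L_1$ has no $K_t$-minor, and let $X$ be the set of $O(t\sqrt n)$ vertices given by Theorem \ref{t:minortool}. It suffices to show that $|X|\geq r$, so we may assume that $|X|\leq\frac\ell{12}$. Then some union $S$ of components of $L_1-X$ satisfies $\frac\ell4\leq|S|\leq\frac\ell2$. Indeed, if one component has order more than $\frac\ell2$, take all the others; otherwise add components, largest first, until the total reaches $\frac\ell4$. Since $\partial_{v,p}(S)\subseteq X$, we get $|X|\geq r$.
\end{proof}

\section{Optimal edge-expansion}\label{s:sharp}
In this section only, we use the known sizes of the components. Let $y(\lambda)$ be the survival probability of the $\mathrm{Po}(\lambda)$ branching process, which is continuous in $\lambda$.

\begin{theorem}[{\cite{AKS82,BKL92}, see \cite[Theorem 2]{K23}}]\label{t:sizes}
For every $\lambda>1$ there is a constant $K$ such that whp the largest component of $Q^d_{\lambda/d}$ has order $(y(\lambda)+o(1))n$ and all other components have order at most $Kd$.
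\end{theorem}

We delete a small random proportion of the open edges. A cut with $m$ edges then disappears with probability $\exp(-O(m))$, whereas Lemma \ref{l:host} will show that this outcome has probability $\exp(-\Omega(n/d))$. Such thinning arguments go back to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR83}, and thinning is also used in \cite{ADLZ25}. The difficulty is that deleting the cut may change the set $W$. We avoid it by recording only properties which survive the deletion of any $m$ edges.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $G=Q^d_p$ and $y=y(1+\epsilon)$, and take $K$ from Theorem \ref{t:sizes} for $G$. Choose $\theta\in(0,1)$ such that $\lambda:=(1-\theta)(1+\epsilon)>1$ and $y(\lambda)>y-\frac\alpha8$. Form $H$ by deleting each edge of $G$ independently with probability $\theta$. Then $H$ is distributed as $Q^d_{\lambda/d}$ and, given $H$, the other edges of $Q^d$ lie in $G$ independently with probability $\frac{\theta p}{1-\lambda/d}\geq\frac\theta d$. Take $c$ from Lemma \ref{l:host}, with $\lambda-1$ and $\frac\alpha2$ in place of $\epsilon$ and $\alpha$. Let $m=\frac{\beta n}d$, where $\beta>0$ is small in terms of $\alpha$, $K$, $\theta$ and $c$.

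Call $Z\subseteq V$ a \emph{core} of a spanning subgraph $J$ of $Q^d$ if
\begin{enumerate}[(a)]
\item $|Z|\geq\left(y-\frac\alpha8\right)n$;
\item $e(A,B)\geq cn$ for every partition $Z=A\cup B$ with $|A|,|B|\geq\frac{\alpha n}2$;
\item $Z$ meets at most $2m$ components of $J$.
\end{enumerate}
For each $J$ which has a core, fix one and call it $Z(J)$. By Theorem \ref{t:sizes} and Lemma \ref{l:host}, whp the union of the components of $H$ of order at least $d^3$ satisfies (a) and (b). There are at most $m$ such components, so this union is then a core of $H-F$ for \emph{every} set $F$ of at most $m$ edges.

Say that $G$ \emph{fails} if some $S\subseteq V(L_1)$ with $\alpha n\leq|S|\leq\frac{|V(L_1)|}2$ has $|\partial_{e,p}(S)|\leq m$. In that case choose such an $S$ by a rule depending only on $G$, and let $F=\partial_{e,p}(S)$. Let $\mathcal E$ be the event that $G$ fails, that $|V(L_1)|\leq\left(y+\frac\alpha8\right)n$, that all other components of $G$ have order at most $Kd$, and that $H-F$ has a core. By the above, it suffices to show that $\mathbb P(\mathcal E)=o(1)$.

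Let $\mathcal E'$ be the event that $\mathcal E$ holds and $H$ contains no edge of $F$. Given $G$, the event $\mathcal E$ depends only on the deletions outside $F$, and so
\begin{equation}\label{e:thin}
\mathbb P(\mathcal E')\geq\theta^m\,\mathbb P(\mathcal E).
\end{equation}

Suppose that $\mathcal E'$ holds, so that $H=H-F$ has the core $Z=Z(H)$. By (c) we have $|Z\setminus V(L_1)|\leq2mKd\leq\frac{\alpha n}4$, and hence by (a)
\[
|V(L_1)\setminus Z|=|V(L_1)|-|Z|+|Z\setminus V(L_1)|\leq\frac{\alpha n}2.
\]
Thus $A=Z\cap S$ and $B=Z\setminus S$ both have size at least $\frac{\alpha n}2$, and no component of $H$ meets both. Furthermore, $e_p(A,B)\leq m$.

Now condition only on $H$, and suppose that it has a core. By (c), there are at most $4^m$ partitions $Z(H)=A\cup B$ with $|A|,|B|\geq\frac{\alpha n}2$ such that no component of $H$ meets both parts. By (b), each is crossed by at least $cn$ edges of $Q^d$, none of which is in $H$. By Lemma \ref{l:Chernoff}(i), it satisfies $e_p(A,B)\leq m$ with probability at most $\exp\left(-\frac{c\theta n}{8d}\right)$. Together with \eqref{e:thin}, this gives
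\[
\mathbb P(\mathcal E)\leq\left(\frac4\theta\right)^m\exp\left(-\frac{c\theta n}{8d}\right)=\exp\left(\left(\beta\log\frac4\theta-\frac{c\theta}8\right)\frac nd\right)=o(1).\qedhere
\]
\end{proof}

\section{Discussion}\label{s:discussion}
The proof of Theorem \ref{t:main} detects a deficit of order $\frac nd$ among $\Theta(n)$ open edges. A fluctuation of this size has probability $\exp\left(-\Theta(n/d^2)\right)$, and naming each edge of a cut costs a factor $d^{O(1)}$ in the union bound. This explains the order $\frac n{d^2\log d}$. For small $\alpha$ the true order is $\frac nd$, as the cut along one coordinate shows.

\begin{question}
Can Theorem \ref{t:sharp} be proved by an exploration at the single probability $p$?
\end{question}

Like \cite{EKK21}, we have considered only sets of linear size. The bounds on the diameter and the mixing time in \cite{EKK23,DEKK24,ADLZ25} also use the expansion of smaller sets, which we do not address.

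Finally, the question in \cite{EKK21} about cycles of linear length was answered in \cite{A26}, but we know of no answer to its companion for minors.

\begin{question}[\cite{EKK21}]
For fixed $\epsilon>0$ and $p=\frac{1+\epsilon}d$, does the largest complete minor of $Q^d_p$ whp have order $\Omega(\sqrt n)$?
\end{question}

\end{document}
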